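\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\numberwithin{prop}{section}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\del}{\partial}
\newcommand{\N}{\nabla}
\newcommand{\gs}{\sigma}
\newcommand{\gl}{\lambda}
\newcommand{\ga}{\alpha}
\newcommand{\gw}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\IP}[1]{\left<#1\right>}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\gred}{g_{\rm red}}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Hess}{Hess}

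\begin{document}

\title[Complete rank two generalized K\"ahler-Ricci solitons]{Complete rank two generalized K\"ahler-Ricci solitons in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that every four-dimensional generalized K\"ahler-Ricci soliton (GKRS) of rank $2$, including those with split tangent bundle, is locally dual to a toric steady K\"ahler-Ricci soliton, and that a complete one is encoded by a monotone transport map between two convex polygons. We use this to classify the complete rank $2$ GKRS of positive weighted scalar curvature, with no further hypothesis on curvature or topology. They are explicit cylinders, or belong to a new family with two ends and unbounded second Betti number. For negative weighted scalar curvature and nonzero Poisson tensor, we determine exactly which pairs of finite polygons are realized by complete solitons that are not of symplectic type.
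\end{abstract}

\maketitle

\section{Introduction}

Generalized K\"ahler-Ricci solitons (GKRS) take the place of Calabi-Yau metrics and steady K\"ahler-Ricci solitons (KRS) in the presence of torsion. A generalized K\"ahler structure \cite{GHR,Gualtieri} consists of a metric $g$ and two orthogonal integrable complex structures $I,J$ with $d^c_I\gw_I=H=-d^c_J\gw_J$ and $dH=0$. It is a GKRS when some function $f$ satisfies
\begin{align*}
\Rc-\tfrac14H^2+\N^2f=0,\qquad d^*(e^{-f}H)=0.
\end{align*}
Such a soliton carries the Poisson tensor $\gs=\frac12[I,J]g^{-1}$ and two commuting Killing fields which preserve $I$ and $J$,
\begin{align*}
X_I=\tfrac12I(\theta_I^\sharp-\N f),\qquad X_J=\tfrac12J(\theta_J^\sharp-\N f),
\end{align*}
where $\theta_I,\theta_J$ are the Lee forms. It has \emph{rank $2$} if these fields are independent somewhere, and is of \emph{symplectic type} if one of $I\pm J$ is everywhere invertible. Its \emph{weighted scalar curvature}
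\begin{align*}
\gl=R-\tfrac1{12}|H|^2+2\Delta f-|\N f|^2
\end{align*}
is constant. We refer to \cite{GRFbook} for background.

In dimension four, the compact non-K\"ahler examples live on Hopf surfaces \cite{Streets,SU1} (see also \cite{ZZ}), and the rank $1$ case was treated by Streets and Ustinovskiy \cite{SU2} using a Gibbons-Hawking ansatz. Our starting point is the work of Apostolov, Barbaro, Streets and Ustinovskiy \cite{ABSU} on rank $2$. They proved that if $\gs\not\equiv0$ then the soliton is locally an $A$-deformation of a toric KRS, where $A$ is a constant bivector. If the soliton is complete and of symplectic type, then this KRS is complete and $\gl<0$. This places the symplectic-type case within the K\"ahler theory, for which see \cite{AC,BM,Cao,CCL,CD,Tran}.

Two cases were left open (cf.\ \cite{ABSU} Remark 1.5). One is $\gs\equiv0$, when the tangent bundle splits. The other is that of complete solitons which are not of symplectic type. This includes all those with $\gl>0$, and to our knowledge the only non-K\"ahler examples known were cylinders $S^3\times\R$, such as the universal covers of the Hopf solitons. In this paper we address both cases.

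\subsection{Solitons and pairs of polygons}

Let $\V$ be a real plane, and fix $b\in\V^*$ and $c\in\V$. A toric KRS is locally given by a convex function $u(x)$ of $x\in\V$ which solves
\begin{align}\label{f:MA}
\log\det\Hess(u)=\IP{c,y}-\IP{b,x}+const,\qquad y:=-\N u.
\end{align}
(Our $b$ is the negative of the one in \cite{ABSU}.) We first show that the same equation governs the split case.

\begin{thm}\label{t:split}
Let $(M^4,g,I,J,f)$ be a rank $2$ GKRS with $\gs\equiv0$. Where $X_I$ and $X_J$ are independent, its generalized K\"ahler potential is a partial Legendre transform of a solution of \eqref{f:MA} with $\IP{b,c}=\gl$. Conversely, any solution of \eqref{f:MA}, written in coordinates with $b_1=-1$ and $c_2=1$, gives rise to such a soliton.
\end{thm}

Equation \eqref{f:MA} says that $x\mapsto y$ carries $\mu=e^{-\IP{b,x}}dx$ to a constant multiple of $\mu'=e^{-\IP{c,y}}dy$. We call a solution $u$ a \emph{transport potential} between closed convex sets $P\subset\V$ and $P'\subset\V^*$ if $x\mapsto y$ is a diffeomorphism between their interiors $\mathring P$ and $\mathring P'$. The masses $\mu(P)$ and $\mu'(P')$ may be infinite. A \emph{polygon} is a closed convex set whose boundary is a locally finite, possibly empty, union of edges.

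\begin{defn}\label{d:admissible}
A pair of polygons $(P,P')$ is \emph{normalized} if the inward normals $\nu_i\in\V^*$ of $P$ and $\nu_j'\in\V$ of $P'$ can be scaled so that $\IP{\nu_i,c}=1=\IP{b,\nu'_j}$. We then set $E_{ij}=\IP{\nu_i,\nu_j'}$. Given a nonzero skew map $A:\V\to\V^*$, a normalized pair is \emph{admissible} if
\begin{enumerate}
\item $E_{ij}>0$ for all $i,j$,
\item the vectors $\nu_i$ and $A\nu_j'$ generate a discrete group $\Lambda$, in which each is primitive,
\item at every vertex of $P$ or $P'$ the two corresponding vectors form a basis of $\Lambda$.
\end{enumerate}
\end{defn}

\begin{thm}\label{t:structure}
Let $(M^4,g,I,J,f)$ be a complete, simply connected, rank $2$ GKRS. Then its local potentials patch together to a transport potential between a normalized pair of polygons $(P,P')$, whose edges correspond to the curves along which $X_I$ and $X_J$ are dependent. Moreover:
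\begin{enumerate}
\item If $\gs\not\equiv0$ then the pair is admissible, and the soliton is of symplectic type if and only if one of the polygons is the whole plane.
\item If $\gs\equiv0$ then each polygon has at most one edge.
\end{enumerate}
\end{thm}

\subsection{Existence and classification}

Our main result is a complete classification when $\gl>0$. After scaling we may take $\gl=1$.

\begin{thm}\label{t:positive}
Let $(M^4,g,I,J,f)$ be a complete, simply connected, rank $2$ GKRS with $\gl=1$. Then one of the following holds.
\begin{enumerate}
\item Both polygons are half-planes, $u$ is given by the explicit formula \eqref{f:cylinder}, and $(M,g)$ is the Riemannian product of a line and a metric on $S^3$.
\item We have $\gs\not\equiv0$. After possibly replacing $I$ by $-I$ and exchanging $I$ and $J$, there are coprime integers $k,n\geq1$, an integer $N\geq1$, and a real number $0<\delta\leq(n+Nk)^{-1}$ with the following property. In the basis with $b=c=(1,0)$ and $A(x_1,x_2)=(-x_2,x_1)$, the polygon $P'$ is a half-plane with normal $(1,k)$, and $P$ has normals
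\begin{align*}
\nu_i=\left(1,\tfrac{(n+ik)\delta-1}{k}\right),\qquad 0\leq i\leq N.
\end{align*}
\end{enumerate}
Conversely, each choice of $(k,n,N,\delta)$ and of the lengths of the $N-1$ bounded edges of $P$ is realized by exactly one complete, simply connected soliton.
\end{thm}

\noindent When $\gl<0$ we show that the necessary conditions of Theorem \ref{t:structure} are also sufficient.

\begin{thm}\label{t:negative}
Suppose $\IP{b,c}<0$, and let $P$ and $P'$ be polygons, each with a finite nonzero number of edges. Then $(P,P',A)$ arises from a complete, simply connected, rank $2$ GKRS with $\gs\not\equiv0$ if and only if the pair is admissible.
\end{thm}

\begin{rmk}
\begin{enumerate}
\item The manifolds in Theorem \ref{t:positive}(2) have $b_2=N$ and contain a chain of $N-1$ rational curves of self-intersection $-2$. They have two ends, whose cross sections are lens spaces with fundamental groups of orders $n$ and $n+Nk$. The first end has finite weighted volume and the second has infinite weighted volume.
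\item When $\gl<0$ both loci $\{I=\pm J\}$ can contain arbitrarily long chains. Take $c=(1,0)$, $b=(-1,0)$, $A$ as above, $\nu_i=(1,i)$ and $\nu_j'=(-1,j)$, where $i$ and $j$ run over any two finite strings of consecutive integers $\geq2$.
\item None of the solitons we construct is of symplectic type, so none is an $A$-deformation of a complete KRS.
\item We do not prove uniqueness when $\gl<0$, and we do not expect it. The global classification in the split case with $\gl\leq0$, and existence for polygons with infinitely many edges, are also not settled here.
\end{enumerate}
\end{rmk}

The main new tool is the distribution function $Y(t,r)$ of the transport plan with respect to two suitably chosen linear functions $t(y)$ and $r(x)$. It turns out that \eqref{f:MA} becomes
\begin{align*}
\frac{Y_{tt}}{Y_t}+\frac{Y_{rr}}{Y_r}=-\gl,
\end{align*}
and that the two polygons become Dirichlet data. This equation has a comparison principle and many separable solutions. These serve as barriers in the existence proof. When $\gl>0$ some of them are bounded, and this is what forces uniqueness in spite of the infinite mass.

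Several other ingredients are adaptations of known ideas. The partial Legendre transform in Theorem \ref{t:split} is the T-duality of \cite{GHR,RV}. Its use for boundary regularity of planar Monge-Amp\`ere equations goes back at least to \cite{DS,Rubin}. At the vertices we use second differences as in \cite{Caf00}, and completeness comes from a version of Pogorelov's estimate \cite{Pogorelov}.

\section{Local Theory of rank two solitons}\label{s:local}

In this section we collect some identities for \eqref{f:MA}, recall what we need from \cite{ABSU}, and prove Theorem \ref{t:split}. We then describe the locus where the symmetries degenerate. Throughout, $\tor$ is the span of $X_I$ and $X_J$, $\mathring M$ is the set where these fields are independent, and $D=M\setminus\mathring M$. We write $F_1\approx F_2$ when the ratio is bounded above and below by positive constants.

\subsection{The Monge-Amp\`ere equation and its dual}

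Let $u$ solve \eqref{f:MA}, and set $\bG=\Hess(u)$ and $\bH=\bG^{-1}$. The function $u'(y)=-\IP{x,y}-u(x)$ satisfies $x=-\N u'$, and solves \eqref{f:MA} with the roles of $(x,b)$ and $(y,c)$ exchanged. We refer to this symmetry as \emph{duality}. Gradients and lengths are taken in the metric $\gred=\bG(dx,dx)=-\IP{dx,dy}$, whose Laplacian with respect to $\mu$ is $L=\bH^{ij}\del_i\del_j+c^i\del_i$. Differentiating \eqref{f:MA} gives
\begin{align*}
Lx=c,\qquad Ly=b.
\end{align*}
By the Cauchy-Schwarz inequality, a segment $[x_1,x_2]$ in the domain of $u$ satisfies
\begin{align}\label{f:monotone}
{\rm length}([x_1,x_2])^2\leq-\IP{x_1-x_2,y_1-y_2}.
\end{align}
We refer to the nonnegativity of the right hand side as \emph{monotonicity}.

\begin{lemma}\label{l:bochner}
Let $\phi$ be a nonconstant affine function of $x$ alone or of $y$ alone, and let $Q=|\N\phi|^2$. Then $L\log Q\geq|\N^\perp\log Q|^2$, where $\N^\perp$ is the part of the gradient orthogonal to $\N\phi$.
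\end{lemma}
\begin{proof}
By duality we may take $\phi=u_1$, so that $Q=u_{11}$, and after a shear we may assume $\bG$ is diagonal at the given point. Differentiating \eqref{f:MA} twice gives $Lu_{11}=\sum u_{1ij}^2/(u_{ii}u_{jj})$. Subtracting $|\N u_{11}|^2/u_{11}$ and dividing by $u_{11}$ leaves at least $u_{112}^2/(u_{11}^2u_{22})$.
\end{proof}

We say that $u$ satisfies \emph{Guillemin's condition} at a boundary point of a polygon, where the edges through the point are $\{\ell_i=0\}$, if $u-\sum\ell_i\log\ell_i$ is smooth there and $\det\bG\cdot\prod\ell_i$ is smooth and positive. This is the condition for the toric K\"ahler metric $\gred+\bH(d\vartheta,d\vartheta)$ to extend smoothly, with $d\ell_i$ generating a circle of period $4\pi$ \cite{ACGT}. Equation \eqref{f:MA} then forces $\IP{d\ell_i,c}=1$.

\subsection{Solitons with nonzero Poisson tensor}

The next statement summarizes Theorems 1.1 and 1.4, Remark 2.23, and Propositions 2.28, 3.1, 3.16 and 4.7 (with its proof) of \cite{ABSU}. Here $\V=\tor^*$ and $F_\pm=-2g(J\pm I)^{-1}$.

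\begin{prop}[\cite{ABSU}]\label{p:ABSU}
Let $(M^4,g,I,J,f)$ be a rank $2$ GKRS with $\gs\not\equiv0$. Then $D=\{I=J\}\sqcup\{I=-J\}$. Locally on $\mathring M$ the soliton is the $A$-deformation of the toric KRS defined by a solution of \eqref{f:MA}, with $A\neq0$ and $x$ a momentum map for $F_+$. One has $\gl=\IP{b,c}$ and
\begin{align}\label{f:Ametric}
g=\gred+\frac{\det\bG}{\det(\bG+A)}\bH(d\vartheta,d\vartheta),\qquad f=\IP{b,x}+\log\frac{\det\bG}{\det(\bG+A)}.
\end{align}
Conversely, any solution of \eqref{f:MA} with $\IP{b,c}\neq0$ and any $A\neq0$ define a rank $2$ GKRS. The structure $(g,-I,J)$ is the $(-A)$-deformation of the KRS defined by $u'$, with $-A^{-1}y$ a momentum map for $F_-$. Finally, across a set where $F_+$ and $\tor$ extend smoothly, $(g,I,J)$ extends if and only if the KRS defined by $u$ does.
\end{prop}

\subsection{Solitons with split tangent bundle}

\begin{proof}[\bf Proof of Theorem \ref{t:split}]
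Since the rank is $2$ we have $I\neq\pm J$. By \cite{AG} there is an orthogonal holomorphic splitting $TM=T_+\oplus T_-$ with $I=\pm J$ on $T_\pm$, and $\theta_I=\theta_J=:\theta$. Thus $X_I=IV$ and $X_J=JV$ for $V=\frac12(\theta^\sharp-\N f)$. The two components of $V$ are commuting holomorphic fields. On $\mathring M$ they determine local $I$-holomorphic coordinates $\xi_\pm+\sqrt{-1}\phi_\pm$ such that, writing $\del_\pm=\del/\del\xi_\pm$,
\begin{align*}
2V=\del_++\del_-,\qquad g=a_+(d\xi_+^2+d\phi_+^2)+a_-(d\xi_-^2+d\phi_-^2),
\end{align*}
where $a_\pm$ depend only on $\xi_+,\xi_-$. Such a metric is generalized K\"ahler exactly when $\del_-^2a_++\del_+^2a_-=0$. Equivalently, $a_+=K_{++}$ and $a_-=-K_{--}$ for some function $K(\xi_+,\xi_-)$.

The Lee form is $\theta=\del_+\log a_-\,d\xi_++\del_-\log a_+\,d\xi_-$. With $\Phi=\log(a_+/a_-)$, the Bismut Ricci form of $I$ is
\begin{align*}
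\rho_B=dI\big(\theta-\tfrac12d\log(a_+a_-)\big)=\tfrac12d(-\Phi_+d\phi_++\Phi_-d\phi_-).
\end{align*}
By \cite{SU2} (cf.\ \cite{ABSU} Proposition 2.2), the soliton equation amounts to the conditions that $\theta-2V^\flat=df$ and $\rho_B^{1,1}=L_V\gw_I$. Put $\Theta=\Phi+K_++K_-$. The form $\theta-2V^\flat$ is closed exactly when $\Theta_{+-}=0$, and the second condition reads $\Theta_{++}=\Theta_{--}=0$. Hence we have a soliton if and only if
\begin{align}\label{f:splitMA}
\log(a_+/a_-)+K_++K_-=\gamma_+\xi_++\gamma_-\xi_-+const
\end{align}
for constants $\gamma_\pm$, and then $f=\log a_--K_++\gamma_-\xi_-$. Now set
\begin{align*}
x=(K_+,\xi_-),\qquad y=(-\xi_+,K_-),\qquad u=\xi_+K_+-K.
\end{align*}
Then $y=-\N u$, $\gred=a_+d\xi_+^2+a_-d\xi_-^2$ and $\det\bG=a_-/a_+$. So \eqref{f:splitMA} is \eqref{f:MA} with $b=(-1,\gamma_-)$ and $c=(\gamma_+,1)$, and each step can be reversed.

It remains to compute $\gl$. We have $f=\log a_-+\IP{b,x}$ and $e^{-f}dV_g=\mu\,d\phi_+d\phi_-$. Thus $\Delta_f$ acts on invariant functions as $L=a_+^{-1}\del_+^2+a_-^{-1}\del_-^2+\del_++\del_-$. Applying $\del_-^2$ to \eqref{f:splitMA} gives $L\log a_-=-|\theta|^2$. The trace of the soliton equation gives $\gl=\Delta_ff+|\theta|^2$, and therefore $\gl=\IP{b,c}$.
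\end{proof}

In both cases, then, $I\tor$ is an integrable distribution orthogonal to $\tor$, the metric on it is $\gred$, and $\Delta_f=L$ on invariant functions.

\subsection{The degeneracy curves}

\begin{lemma}\label{l:curves}
Let $M^4$ be a complete, simply connected, rank $2$ GKRS. Then $x,y,u$ are globally defined on $\mathring M$, and $D$ is a union of complex curves with normal crossings. Each curve is either of type $+$, and carries an affine function $\ell(x)$ whose linear part $\nu$ has $\IP{\nu,c}=1$, or of type $-$, and carries dual data $\ell'(y),\nu'$. Moreover:
\begin{enumerate}
\item Near a point of $D$, the functions $\ell,\ell'$ of the curves through that point are smooth and comparable to the squared distances to these curves. The maps $x+\sum\nu'\log\ell'$ and $y+\sum\nu\log\ell$ are smooth.
\item If only curves of type $+$ pass through the point, then $x$ identifies the local orbit space with an open piece of $\bigcap\{\ell\geq0\}$, and $u$ satisfies Guillemin's condition. The dual statement also holds.
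\item If $\gs\not\equiv0$, curves of opposite types are disjoint, and the isotropy circles are generated by $\nu$ and $A\nu'$ with period $4\pi$. If $\gs\equiv0$, curves of the same type are disjoint.
\item The normals of each type form a discrete set.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $D$ is a union of zero sets of commuting holomorphic Killing fields. Linearizing the action shows that it is a normal crossing curve whose components are fixed by circles. Suppose $\gs\not\equiv0$. Near $\{I=J\}$ the form $F_+$ is smooth, so by Proposition \ref{p:ABSU} the KRS extends, and Guillemin's condition gives (1)--(3). Near $\{I=-J\}$ we use duality.

Suppose $\gs\equiv0$. Then $D$ consists of the zero set of $\del_+$, a union of leaves of $T_-$ which we call type $+$, and the zero set of $\del_-$. Near a curve of type $+$ choose a holomorphic coordinate $z$ along $T_+$ with $\xi_+$ a multiple of $\log|z|$. Then $a_+/|z|^2$ is smooth and positive. The form $dK_{+-}=\del_-a_+d\xi_+-\del_+a_-d\xi_-$ is smooth on $M$, so $K_{+-}$ is globally defined, and it equals a constant $\kappa$ along the curve. The forms
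\begin{align*}
d(K_+-\kappa\xi_-)&=a_+d\xi_++(K_{+-}-\kappa)d\xi_-,\\
d(K_--\kappa\xi_+)&=(K_{+-}-\kappa)d\xi_+-a_-d\xi_-
\end{align*}
are then smooth across it. So $K_+-\kappa\xi_-$ is a constant plus $|z|^2$ times a nonvanishing function, and $y=-\xi_+(1,-\kappa)$ up to a smooth term. Taking for $\ell$ a suitable affine function of $K_+-\kappa\xi_-$ gives (1) and (2). Curves of type $-$, and crossings, are treated in the same way.

In both cases $dx,dy,du$ are closed forms which vanish on orbits. They have no periods, because $\pi_1(\mathring M)$ is normally generated by meridians and these are orbits. Finally, the kernel of $\tor\to{\rm Isom}(M)$ is discrete. It contains $4\pi A\nu'$ when $\gs\not\equiv0$, and $4\pi\nu_2'\del_{\phi_-}$ when $\gs\equiv0$. Either vector determines $\nu'$ on the line $\IP{b,\nu'}=1$. The same applies to $\nu$, which proves (4).
\end{proof}

\section{Global Theory of rank two solitons}\label{s:global}

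Here we prove Theorem \ref{t:structure}. We first show that $u$ is a transport potential between polygons. We then introduce the function $Y$, and use it to show that $E_{ij}>0$ when $\gs\not\equiv0$. In this section $M^4$ is a complete, simply connected, rank $2$ GKRS.

\subsection{The two polygons}

\begin{lemma}\label{l:entire}
The function $u$ is a transport potential between closed convex sets $P$ and $P'$. Furthermore $\mathring M=\mathring P\times\tor/\Gamma$, where $\Gamma$ is generated by the isotropy circles of the curves in $D$.
\end{lemma}
\begin{proof}
Identify $\V$ with $\V^*$ by a Euclidean product, and let $\rho=x-y$. Then
\begin{align*}
|d\rho|^2=|d(x+y)|^2+4\gred.
\end{align*}
Hence a path of finite length in $\V$ has lifts tangent to $I\tor$ of finite length. These lifts cannot leave $\mathring M$, since $M$ is complete and $|\rho|\to\infty$ at $D$ by Lemma \ref{l:curves}. As $I\tor$ is integrable, $\rho:\mathring M\to\V$ is a trivial fibration. Its fibre is connected, so it is a single orbit $\tor/\Gamma$, and $\Gamma=\pi_1(\mathring M)$ is generated by meridians.

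The displayed identity also shows that $x+y$ strictly decreases distances as a function of $\rho\in\V$. By Minty's theorem, the pairs $(x,-y)$ form the graph of a maximal monotone map, which is strictly monotone. So $x$ and $y$ are injective on the orbit space. Their images are open, hence convex by \cite[Theorems 12.15, 12.41]{RW}.
\end{proof}

\begin{lemma}\label{l:morrey}
Let $u$ be any transport potential, and let $x_0\in\del P$ satisfy $x_0+\eps c\in\mathring P$ for some $\eps>0$. Then all powers of $|y|$ are integrable near $x_0$, the function $u$ is H\"older continuous near $x_0$, and the segment from $x_0$ to $x_0+\eps c$ has finite length.
\end{lemma}
\begin{proof}
For $x$ near $x_0$ and $|\zeta|\leq\delta$, the points $x+\eps c+\zeta$ stay in a compact subset of $\mathring P$. Monotonicity gives $\IP{\eps c+\zeta,y(x)}\geq-C$, that is $\eps\IP{c,y}\geq\delta|y|-C$. On this region of $\V^*$ all powers of $|y|$ are $\mu'$-integrable, which proves the first claim. Morrey's inequality gives $u\in C^{1/2}$ near $x_0$. By convexity the derivative of $u$ along the segment is then $O(\tau^{-1/2})$ at distance $\tau$ from $x_0$. Summing \eqref{f:monotone} over dyadic intervals bounds the length.
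\end{proof}

\begin{lemma}\label{l:support}
If $\nu\neq0$ and $\IP{\nu,x}$ is bounded below on $P$, then $\IP{\nu,c}>0$.
\end{lemma}
\begin{proof}
Suppose $\IP{\nu,c}\leq0$, and let $\ell=\IP{\nu,x}+const\geq1$. Near a curve of type $-$ we have $\ell=-\IP{\nu,\nu'}\log\ell'$ up to a smooth term, so $\IP{\nu,\nu'}\geq0$. The normals $\nu'$ form a discrete subset of a line. Thus we can fix $\ga>0$ with $\ga\IP{\nu,\nu'}>1$ whenever $\IP{\nu,\nu'}\neq0$. Then
\begin{align*}
w=\frac{|\N\ell|^2}{e^{\ga\ell}-1}
\end{align*}
is continuous on $M$, vanishes where $\ell$ has a pole, and is smooth elsewhere. Since $L\ell\leq0$, Lemma \ref{l:bochner} gives $\Delta_f\log w\geq\ga^2w$ where $w>0$.

We have $\Rc+\N^2f\geq0$, so the distance $\varrho$ from a point satisfies $\Delta_f\varrho\leq C$ outside a ball \cite{WW}. Let $\chi=(1-\varrho^2/R^2)_+^2$. At a maximum of $\chi w$ we find, using Calabi's trick, that $\ga^2w\leq-\Delta_f\log\chi\leq C/(R\chi)$. Letting $R\to\infty$ gives $w\equiv0$, which is absurd.
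\end{proof}

\begin{prop}\label{p:polygons}
The sets $P$ and $P'$ form a normalized pair of polygons with $E_{ij}\geq0$. Their edges correspond to the curves of type $+$ and $-$ respectively.
\end{prop}
\begin{proof}
Along a curve of type $+$ we have $|y|\to\infty$. So its image under $x$ lies in $\del P$, and $\ell>0$ on $\mathring P$ by convexity. As in the previous proof this gives $E_{ij}\geq0$.

Conversely, let $x_0\in\del P$. By Lemma \ref{l:support} the vector $c$ points into $\mathring P$ at $x_0$. By Lemma \ref{l:morrey} and completeness, a horizontal lift of the segment ending at $x_0$ converges to a point of $D$. Since $x$ stays bounded, only curves of type $+$ pass through this point. Lemma \ref{l:curves}(2) shows that $P$ agrees with $\bigcap\{\ell\geq0\}$ near $x_0$. The statement for $P'$ follows by duality.
\end{proof}

\subsection{The distribution function}\label{ss:Y}

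Let $u$ be a transport potential, let $\gl=\IP{b,c}$, and let $\nu'$ be a normal of $P'$ which is not proportional to $c$. Choose linear coordinates $x=(s,r)$ such that
\begin{align}\label{f:coords}
\del_s=\nu',\qquad\IP{b,x}=s,\qquad c=\gl\del_s+\del_r,
\end{align}
and write $\N u=(-t,q)$. We translate $y$ so that the edge with normal $\nu'$ lies in $\{t=0\}$ and the constant in \eqref{f:MA} vanishes. Then $\mu=e^{-s}ds\,dr$ corresponds to $\mu'=e^{q-\gl t}dt\,dq$.

On each line $\{r=const\}$ the function $t$ is strictly decreasing, and it tends to $\inf_{P'}t=0$ as $s\to\infty$. So we may use $(t,r)$ as coordinates. In them $d(u+st)=s\,dt+q\,dr$, whence $s_r=q_t$, and \eqref{f:MA} says that $\del_te^{-s}=\del_re^{q-\gl t}$. There is therefore a function $Y(t,r)$ with
\begin{align}\label{f:dY}
Y_t=e^{q-\gl t},\qquad Y_r=e^{-s},\qquad Y_{tr}\,dt\,dr=\mu.
\end{align}
It determines the map $x\mapsto y$, and the relation $s_r=q_t$ becomes
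\begin{align}\label{f:Y}
\LL Y:=\frac{Y_{tt}}{Y_t}+\frac{Y_{rr}}{Y_r}=-\gl.
\end{align}
Positive multiples and translates of solutions are solutions. We will often use that
\begin{align}\label{f:separable}
\LL\big((C_1-C_2e^{-\ga t})w(r)\big)=-\ga+w''/w'.
\end{align}

\begin{lemma}\label{l:comparison}
Let $Y_1,Y_2$ be locally $C^{1,1}$ functions with positive partial derivatives on a connected open set, and suppose $\LL Y_1\geq\LL Y_2$. Then $Y_1-Y_2$ has no interior maximum unless it is constant.
\end{lemma}
\begin{proof}
The coefficients of $\LL$ depend only on the gradient. So $Y_1-Y_2$ is a subsolution of a locally uniformly elliptic linear equation with no zeroth order term, and \cite[Theorem 9.6]{GT} applies.
\end{proof}

\begin{lemma}\label{l:corner}
If $E_{ij}=0$ for some $i,j$, then $M$ contains a point lying on curves of both types.
\end{lemma}
\begin{proof}
Use the coordinates \eqref{f:coords} for $\nu_j'$. Then $r$ has linear part $\nu_i$, and we may take $r=\ell_i$. By Lemma \ref{l:curves}, $t$ is smooth up to the edge $\{r=0\}$, along which it decreases to $0$ as $s\to\infty$. Dually, $r$ is smooth up to the edge $\{t=0\}$, along which it decreases to $0$ as $q\to-\infty$. Thus for small $\eps$ the coordinates $(t,r)$ cover $(0,\eps]^2$, with $s$ bounded on the side $t=\eps$ and $q$ bounded on the side $r=\eps$. On this square $s\geq-C$ and $q\leq C$. Also $Y_r\to0$ as $t\to0$, and $Y_t\to0$ as $r\to0$. So $Y$ is Lipschitz, and we can normalize it to vanish on both axes. Then $Y(t,r)$ is the $\mu$-measure of $(0,t]\times(0,r]$.

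On the two outer sides we have $Y\approx tr$. Comparing with a small multiple of the subsolution $(e^{\ga t}-1)(e^{\ga r}-1)$, where $\ga>|\gl|$, gives $Y\geq C^{-1}tr$ on the square. On the other hand, the part of the square where $s>S$ or $q<-S$ has measure at most $Ce^{-S}$. Hence for each large $n$ there is a point with $t,r\leq2^{-n}$ and $|s|,|q|\leq Cn$. By \eqref{f:monotone}, consecutive points are joined by segments of length at most $C(n2^{-n})^{1/2}$. A horizontal lift of the resulting path converges in $M$. Both $x$ and $y$ are unbounded along it, so the limit lies on curves of both types.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:structure}]
The first assertion is Lemma \ref{l:entire} together with Proposition \ref{p:polygons}. Suppose $\gs\not\equiv0$. Then $E_{ij}>0$ by Lemmas \ref{l:curves}(3) and \ref{l:corner}, and $\Gamma=4\pi\Lambda$. The group $\tor/\Gamma$ acts effectively, so linearizing along a curve and at a fixed point gives conditions (2) and (3) of Definition \ref{d:admissible}. The criterion for symplectic type holds because the curves of type $\pm$ make up $\{I=\pm J\}$. If $\gs\equiv0$, the polygons have no vertices by Lemma \ref{l:curves}(3). A normalized polygon has no parallel edges, so each has at most one edge.
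\end{proof}

\section{Construction of complete solitons}\label{s:existence}

We now go in the other direction. We first show that transport potentials are automatically regular at the boundary. We then construct them using barriers for \eqref{f:Y}, prove completeness, and deduce Theorem \ref{t:negative}.

\subsection{Boundary regularity}

\begin{lemma}\label{l:contact}
Let $u$ be a transport potential, and let $x_0$ lie on an edge of $P$ whose normal $\nu$ satisfies $P'+\nu\subset\mathring P'$. Then $|y|\to\infty$ as $x\to x_0$. The derivative of $u$ in any direction pointing from $x_0$ into $\mathring P$ tends to $-\infty$ as $x\to x_0$ along that direction.
\end{lemma}
\begin{proof}
If $y$ had a limit point $y_0\in P'$, then $-y_0$ would be a subgradient of $u$ at $x_0$, and so would $-(y_0+\nu)$. The latter is also the gradient at an interior point, contradicting strict convexity there. If an inward derivative stayed bounded, then monotonicity, applied to a small ball of interior points, would bound $y$.
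\end{proof}

\begin{prop}\label{p:regularity}
Let $u$ be a transport potential between a normalized pair of polygons with $E_{ij}>0$. Then $u$ and $u'$ satisfy Guillemin's condition at all boundary points. If the pair is admissible, both polygons have edges, and $\IP{b,c}\neq0$, then $(u,A)$ defines a rank $2$ GKRS on a simply connected manifold, whose orbit space is $P\cup P'$ glued along the interiors.
\end{prop}
\begin{proof}
By duality it is enough to consider $u$. By Lemma \ref{l:morrey} it is continuous on $P$, and Lemma \ref{l:contact} applies to all edges of both polygons.

\smallskip
\emph{Edges.} Near an interior point $x_0$ of an edge write $x=x_0+\ell c+\tau e$, with $e$ tangent to the edge. Let $\zeta=\IP{c,y}=-u_\ell$, and regard $K=u+\ell\zeta$ as a function of $(\zeta,\tau)$. It is defined for all large $\zeta$, with $K_\zeta=\ell$ and $\det\bG=-K_{\tau\tau}/K_{\zeta\zeta}$. Put $e^{-\zeta}=|z|^2$ with $z\in\R^2$. Then \eqref{f:MA} becomes
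\begin{align}\label{f:edge}
K_{\tau\tau}+a\,\Delta_zK=0,\qquad a=Ce^{-\IP{b,x}},
\end{align}
on a ball in $\R^3$ minus the axis $\{z=0\}$. As $z\to0$ we have $\ell\to0$ and $K\to u|_{\ell=0}$ uniformly, so $K$ and $a$ are continuous on the ball.

Solve the linear Dirichlet problem for \eqref{f:edge} in $W^{2,p}_{\rm loc}\cap C^0$ with the boundary values of $K$ \cite[Corollary 9.18]{GT}. Since $\log|z|$ solves \eqref{f:edge} off the axis, the maximum principle shows that this solution is $K$. As $\ell=-\frac12z\cdot\N_zK$, Schauder theory now shows that $K$ is smooth. The function $w=-\Delta_zK$ is positive off the axis and solves $w_{\tau\tau}+\Delta_z(aw)=0$. By the strong maximum principle it is positive on the axis as well. Thus $\ell/|z|^2$ is smooth and positive, and Guillemin's condition follows from $u=K+\ell\log|z|^2$ and \eqref{f:MA}.

\smallskip
\emph{Vertices.} Use the two edge functions as coordinates $x=(\ell_1,\ell_2)$, so that $c=(1,1)$. Let $\ell=\ell_1+\ell_2$ and $U=\{\ell\leq\ell_0\}$ for small $\ell_0$. By the previous step the toric K\"ahler metric is smooth over $U$ except possibly at the vertex. Set $Q_i=|\N\ell_i|^2=\del^2u'/\del y_i^2$.

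We first show that $Q_i$ is bounded on $U$. Consider
\begin{align*}
w_\tau(y)=u'(y+\tau\nu_i)+u'(y-\tau\nu_i)-2u'(y).
\end{align*}
The flow $y\mapsto y\pm\tau\nu_i$ has bounded speed on $\{\ell_0/2\leq\ell\leq2\ell_0\}$, and by Lemma \ref{l:contact} it cannot reach $\del P'$ while $x$ is bounded. So for small $\tau$ the function $w_\tau$ is defined and bounded on $U\cap\mathring P$, and $w_\tau\leq C\tau^2$ on $\{\ell=\ell_0\}$. Concavity of $\log\det$ gives $Lw_\tau\geq0$. The function $w_\tau-\eps\IP{c,y}+\eps(|\gl|+1)\ell$ is then a strict subsolution, and it tends to $-\infty$ at $\del P$. Letting $\eps\to0$ we obtain $w_\tau\leq C\tau^2$ on $U$, and so $Q_i\leq C$.

Next we show that $Q_i\leq Ce^{-y_i}$. The function $\log Q_i+y_i$ is smooth over $U$ minus the vertex. By Lemma \ref{l:bochner}, for suitable constants the function
\begin{align*}
v=(\log Q_i+y_i+C_1\ell-C_2)_+
\end{align*}
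is a subsolution there which vanishes near $\{\ell=\ell_0\}$. It satisfies $v\leq C(1+|y|)$. Along a line $y+\tau(\nu_1+\nu_2)$ we have $d\ell/d\tau=-|\N\ell|^2$, while the density of $\mu'$ decays like $e^{-2\tau}$. Integrating along these lines gives
\begin{align*}
\int_{\ell\leq\eps}|\N\ell|^2d\mu\leq2\eps\,\mu(\ell\leq\eps)\leq C\eps^3.
\end{align*}
Let $\chi$ be a cutoff function of $\ell/\eps$ which vanishes near the vertex. By H\"older's inequality, Lemma \ref{l:morrey} and the bound on $Q_1,Q_2$,
\begin{align*}
\int\chi^2|\N v|^2d\mu\leq4\int v^2|\N\chi|^2d\mu\leq C\eps^{-2}(\eps^3)^{3/4}\longrightarrow0.
\end{align*}
Hence $v\equiv0$, as claimed.

The point $x(y)$ minimizes $u+\IP{\cdot,y}$, and $u$ is finite at the vertex. It follows that a quadrant $\{y_1,y_2\geq C\}$ is mapped into $U$, and that $u'$ is bounded on it. With $|z_i|^2=e^{-y_i}$, we can thus view $u'$ as a bounded plurisubharmonic function on a polydisc. Off the axes we have $u'_{i\bar i}=Q_ie^{y_i}\leq C$ and
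\begin{align*}
\det(u'_{i\bar j})=Ce^{\IP{b,x}},\qquad x_i=z_i\,\del u'/\del z_i.
\end{align*}
The axes are polar, so $u'$ has bounded Laplacian and lies in $C^{1,\beta}$. A solution with bounded Laplacian and positive H\"older right hand side lies in $C^{2,\beta'}$ by \cite{Wang}. Hence $u'$ is a smooth K\"ahler potential, which gives Guillemin's condition.

\smallskip
\emph{The soliton.} For an admissible pair, $u$ and $u'$ define smooth KRS on the toric surfaces over $P$ and $P'$ with torus $\tor/4\pi\Lambda$. We glue these surfaces along their principal orbits. By Proposition \ref{p:ABSU} the $A$-deformation extends over both. The potential in \eqref{f:Ametric} is smooth over $P$. It equals $\IP{c,y}-\log\det(\bG+A)$ up to a constant, so it is smooth over $P'$ as well. The manifold is simply connected because the isotropy circles generate $\Lambda$.
\end{proof}

\subsection{Existence of the transport potential}

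We consider pairs which, in the coordinates of \S\ref{ss:Y}, take the form
\begin{align}\label{f:normalform}
P=\{s\geq p(r)\},\qquad P'=\{t\geq0,\ q\geq\psi(t)\}.
\end{align}
Here $p$ is convex and piecewise linear, with slopes $p_0<\dots<p_N$ satisfying
\begin{align}\label{f:slopes}
p_0<0,\qquad p_N\leq0,\qquad\ga_N:=\gl-p_N>0.
\end{align}
The function $\psi$ is either identically $-\infty$, or convex and piecewise linear with finitely many slopes, all less than $p_0$. We allow the second possibility only when $\gl<0$. The normal $\nu_i$ has direction $(1,p_i)$ in the $(t,q)$-plane, so that $E_{ij}>0$. Define
\begin{align*}
m_0(t)=\int_0^te^{\psi(\tau)-\gl\tau}d\tau,\qquad m(r)=m_0(\infty)+\int_{-\infty}^re^{-p(\tau)}d\tau,
\end{align*}
and let $\bar\ga$ be the largest value of $\gl-p'$ and $\gl-\psi'$. Note that $m''/m'=-p'$ and $m(\infty)=\infty$.

For any transport potential between such polygons, Lemma \ref{l:contact} shows that $(t,r)$ ranges over $(0,\infty)\times\R$. A solution of \eqref{f:dY} is
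\begin{align}\label{f:CDF}
Y(t,r)=m_0(t)+\mu\{x:\ t(x)\leq t,\ r(x)\leq r\}.
\end{align}
It is continuous on $[0,\infty]\times[-\infty,\infty)$, with boundary values
\begin{align}\label{f:BV}
Y(0,r)=0,\qquad Y(t,-\infty)=m_0(t),\qquad Y(\infty,r)=m(r).
\end{align}

\begin{prop}\label{p:existence}
There is a transport potential between the polygons \eqref{f:normalform} such that
\begin{align}\label{f:barriers}
(1-e^{-\ga_Nt})\,m(r)\leq Y(t,r)\leq(1-e^{-\bar\ga t})\,m(r).
\end{align}
\end{prop}
\begin{proof}
We use the following standard fact. Suppose the subdifferential of a convex function carries a measure whose marginals are $\mu$ and $\mu'$ restricted to convex sets. Then the function and its Legendre transform are Alexandrov solutions in the interiors \cite{Caf92}. In dimension two they are therefore strictly convex and smooth there \cite{Figalli}, so the function is a transport potential.

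For large $R$ let $p_*=p_N+R^{-1}$ and $\ga_*=\gl-p_*>0$, and define $R'$ by $e^{R'}=\ga_*m(R)$. The convex sets
\begin{align*}
P_R=P\cap\{r\leq R\},\qquad P_R'=P'\cap\{q\leq p_*t+R'\}
\end{align*}
have the same finite mass. By \cite{Brenier,McCann} there is a transport potential between them. Since $p_i<p_*$, Lemma \ref{l:contact} applies along $\del P$. So the function $Y_R$ given by \eqref{f:CDF} solves \eqref{f:Y} on $(0,\infty)\times(-\infty,R)$. It is continuous on the compactified rectangle, where it satisfies \eqref{f:BV} and $Y_R(t,R)=(1-e^{-\ga_*t})m(R)$.

By \eqref{f:separable}, the function $(1-e^{-\ga t})m(r)$ is a subsolution for $\ga=\ga_*$ and a supersolution for $\ga=\bar\ga$. These two functions enclose $Y_R$ on the side $r=-\infty$, because $-\bar\ga\leq m_0''/m_0'\leq-\ga_*$, and clearly do so on the other three sides. Lemma \ref{l:comparison} gives
\begin{align}\label{f:barriersR}
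(1-e^{-\ga_*t})\,m(r)\leq Y_R\leq(1-e^{-\bar\ga t})\,m(r).
\end{align}

We claim that no mass escapes from the transport plans as $R\to\infty$. All constants below are independent of $R$. For differences between two points of the graph, monotonicity reads
\begin{align}\label{f:mono2}
\Delta r\,\Delta q\geq\Delta s\,\Delta t.
\end{align}

First let $|x|\leq C_1$. By \eqref{f:barriersR}, outside a set of arbitrarily small measure we have $t\leq C_2$. Outside a further set of small $\mu'$-measure we have $q\geq-C$. Since $Y_R\leq m$, the mean value theorem gives a point with $r=C_1+1$, $t\in(C_2,C_2+1)$ and $q\leq C$. At that point $s\geq p(C_1+1)$. Comparing with it by \eqref{f:mono2}, we get $q\leq C$ whenever $|x|\leq C_1$ and $t\leq C_2$.

Next let $y$ range in a compact subset of $\mathring P'$, on which $\eps\leq t\leq T$ and $q\leq q_0$. Put $q_1=q_0+T|p_N|+1$. By \eqref{f:barriersR}, for large $r_1$ the set $\{t\leq\eps,\ r\leq r_1\}$ has measure greater than $1+\mu'\{t\leq\eps,\ q\leq q_1\}$. As $\{r\leq r_1\}$ has finite measure, this set contains a point with $q\geq q_1$ and $|x|\leq C$. Comparing with it by \eqref{f:mono2}, and using $s\geq p_Nr-C$, we find $r\leq C$ on our compact set. Using again that $\{r\leq C\}$ has finite measure, $x$ is bounded outside a set of arbitrarily small measure.

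Thus a subsequence of the plans converges to a measure with marginals $\mu|_P$ and $\mu'|_{P'}$. Its support is cyclically monotone, so it lies in the subdifferential of a convex function. This function is the required potential, and \eqref{f:barriersR} passes to the limit.
\end{proof}

\subsection{Completeness}

\begin{prop}\label{p:complete}
If the pair \eqref{f:normalform} is admissible and $\gl\neq0$, then the GKRS defined by the potential of Proposition \ref{p:existence} is complete.
\end{prop}
\begin{proof}
The orbit space is a simply connected surface bounded by the two lines $\del P$ and $\del P'$. For large $r_0$ let $\EE_+=\{r\geq r_0\}$ and $\EE_-=\{r\leq-r_0\}$. If $\psi\not\equiv-\infty$, then on $\EE_-$ we use instead the coordinates \eqref{f:coords} of the other unbounded edge of $P'$. In these coordinates $P=\{s\geq p(r)\}$ for a new function $p$ with slopes less than $\gl<0$, and the lines $\{t=const\}$ in $P'$ are unbounded below. So on $\EE_-$ we always have \eqref{f:CDF} and \eqref{f:BV} with $m_0=0$.

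On either end $p$ is affine. We replace $s$ by $s-p(r)$ and $q$ by $q-p't$, and put $\ga=\gl-p'$. Then the end lies between the edges $\{s=0\}$ and $\{t=0\}$, and
\begin{align*}
q=u_r,\qquad Y_t=e^{q-\ga t},\qquad c=\ga\del_s+\del_r.
\end{align*}
By Proposition \ref{p:regularity}, $r$ and $q$ are smooth up to both edges. The function $r$ is strictly monotone and unbounded along each of them, so it is proper on the end, and its level sets are arcs joining the two edges. The region between $\EE_-$ and $\EE_+$ is bounded by a Jordan curve, and is therefore compact.

We first estimate $q$ on the edges, using
\begin{align*}
e^q|_{t=0}=\lim_{t\to0}Y/t,\qquad e^q|_{s=0}=\ga\lim_{t\to\infty}e^{\ga t}(m-Y).
\end{align*}
On $\EE_+$, \eqref{f:barriers} gives $q|_{t=0}=\log m+O(1)$ and $q|_{s=0}\leq\log m+C$. On the arc $r=-r_0$ the function $q$ is bounded, so for small $\eps$ we have there
\begin{align*}
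\eps(1-e^{-\ga t})m\leq Y\leq\eps^{-1}(1-e^{-\ga t})m,\qquad Y\leq(1-\eps e^{-\ga t})m.
\end{align*}
All three barriers solve \eqref{f:Y} on $\EE_-$, so these inequalities persist there by Lemma \ref{l:comparison}. They give $q|_{t=0}=\log m+O(1)$ and $q|_{s=0}\geq\log m-C$ on $\EE_-$.

Let $B(r)=|\log m(r)|$, which for large $|r|$ is comparable to $|r|$ or to $\log|r|$. Since $u_s<0$, on each level set of $r$ the function $u$ lies between its values on the two edges. Integrating the bounds on $q$ along the edges, and then using convexity in $r$, we obtain for large $|r|$
\begin{align}\label{f:growth}
u\approx|r|B(r),\qquad|q|\approx B(r).
\end{align}

Now let $Q=|\N q|^2$. For large $h$ set $\chi=h-u$, and let $B$ be the maximum of $|q|$ on the compact part of the end where $\chi\geq0$. Consider a maximum point of $\chi Qe^{q^2/2B^2}$. If it lies on the arc $|r|=r_0$, then $\chi Q\leq Ch$. It does not lie on $\{s=0\}$, where $u$ contains a positive multiple of $s\log s$. Elsewhere, including on $\{t=0\}$, all three factors are smooth on $M$. We have
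\begin{align*}
Lu=2-\ga t+q\leq2+B,\qquad Lq=const,\qquad|\N u|^2=|\N^\perp u|^2+q^2/Q,
\end{align*}
and at the maximum $\N^\perp\log Q=\N^\perp u/\chi$. By Lemma \ref{l:bochner} the terms involving $\N^\perp$ cancel, leaving
\begin{align*}
0\geq-\frac{2+B}{\chi}-\frac{B^2}{\chi^2Q}+\frac{Q}{B^2}-\frac CB.
\end{align*}
Hence $\chi Q\leq C(B^3+Bh)$ wherever $\chi>0$. Given a point far out on the end, take for $h$ twice the value of $u$ there. By \eqref{f:growth}, $B\approx B(r)\leq C|r|$ and $h\approx|r|B$, so $Q\leq C|q|$. Thus $|q|^{1/2}$ is proper with bounded gradient far out on each end, and $g$ is complete.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:negative}]
Necessity is part of Theorem \ref{t:structure}. Conversely, let the pair be admissible, with $\gl=\IP{b,c}<0$. The point $c/\gl$ and the normals $\nu_j'$ lie on the line $\IP{b,\cdot}=1$. Since $\IP{\nu_i,c/\gl}<0<E_{ij}$, the normals all lie on one side of $c/\gl$. We use the coordinates \eqref{f:coords} of the one farthest from it.

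As $E_{ij}>0$, we have $P=\{s\geq p(r)\}$, and $\IP{\nu_i,c}=1$ gives $p_i<\gl$. This implies \eqref{f:slopes}. The remaining normals of $P'$ are $\del_s+\psi_j^{-1}\del_r$ with $\psi_j<0$, and $E_{ij}>0$ says that $\psi_j<p_i$. So the pair has the form \eqref{f:normalform}, and Propositions \ref{p:existence}, \ref{p:regularity} and \ref{p:complete} give the soliton.
\end{proof}

\section{Solitons with positive weighted scalar curvature}\label{s:positive}

In this section $\gl=1$. We prove two uniqueness results for transport potentials, then determine which polygons can occur and finish the proof of Theorem \ref{t:positive}.

\subsection{Uniqueness}

\begin{prop}\label{p:unique}
Let $\gl=1$ and $\psi\equiv-\infty$. Then there is only one transport potential between the polygons \eqref{f:normalform} carrying $\mu$ to $\mu'$, up to an additive constant.
\end{prop}
\begin{proof}
Let $Y$ be given by \eqref{f:CDF} for any such potential. Since $P'$ is a half-plane,
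\begin{align}\label{f:Yinf}
\lim_{r\to\infty}Y(t,r)=\mu'\big((0,t]\times\R\big)=\infty\qquad\text{for each }t>0.
\end{align}
Fix $r_1$ beyond the last vertex of $P$. For $\ga>0$ let $w_\ga$ be the $C^1$ function equal to $m$ for $r\leq r_1$ and satisfying $w_\ga''=(\ga-1)w_\ga'$ for $r\geq r_1$.

If $\ga<\ga_N$, then $w_\ga\leq m$ and $w_\ga/m\to0$ as $r\to\infty$. By \eqref{f:separable}, $\underline Y=(1-e^{-\ga t})w_\ga$ is a subsolution, and it lies below the boundary values \eqref{f:BV}. Take first $\ga=\frac12$. Then $w_\ga$ is bounded, so $\underline Y$ is uniformly small near $t=0$, and \eqref{f:Yinf} gives $\limsup_{r\to\infty}\sup_t(\underline Y-Y)\leq0$. Thus $Y\geq\underline Y$ by Lemma \ref{l:comparison}. Letting $r_1\to\infty$ we get $Y\geq(1-e^{-t/2})m$. This bound shows, for every $\ga<\ga_N$, that $\underline Y\leq Y$ when $r$ is large. Applying Lemma \ref{l:comparison} again and letting $r_1\to\infty$ and $\ga\to\ga_N$, we conclude that
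\begin{align*}
Y\geq(1-e^{-\ga_Nt})\,m.
\end{align*}

If $\ga>\ga_N$, then $w_\ga\geq m$ and $w_\ga/m\to\infty$. On $\{r\geq r_1\}$ the function $m(r_1)+(1-e^{-\ga(t+\eps)})w_\ga$ solves \eqref{f:Y}. As $Y\leq m$, it dominates $Y$ on the boundary and for large $r$, hence everywhere. Letting $\eps\to0$ and $\ga\to\ga_N$ gives
\begin{align*}
Y\leq m(r_1)+(1-e^{-\ga_Nt})\,m.
\end{align*}

Any two such functions $Y_1,Y_2$ therefore differ by a bounded amount. By \eqref{f:Yinf}, the solution $(1+\eps)Y_2(t+\eps,r)$ dominates $Y_1$ for large $r$, and it also does so on the boundary. Hence $Y_1\leq Y_2$, and by symmetry $Y_1=Y_2$.
\end{proof}

When $P$ is a half-plane the solution is $Y=(1-e^{-\ga_Nt})m(r)$. Writing $\ell$ for the edge function of $P$ and $E=\IP{\nu,\nu'}=1/\ga_N$, this means that
\begin{align}\label{f:cylinder}
u=E\,{\rm Li}_2(e^{-\ell/E})+C_1r^2+\text{affine},\qquad C_1>0,
\end{align}
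where ${\rm Li}_2$ is the dilogarithm. One configuration is not covered by \S\ref{ss:Y}, and we treat it separately.

\begin{lemma}\label{l:flat}
Suppose $\gl=1$, and $P,P'$ are half-planes with normals $\nu=b$ and $\nu'=c$. Then every transport potential has the form \eqref{f:cylinder}, with $E=1$ and $r$ a linear function vanishing on $c$.
\end{lemma}
\begin{proof}
Choose coordinates $x=(s,r)$ and $\N u=(-t,q)$ in which $P=\{s\geq0\}$, $P'=\{t\geq0\}$ and $\det\bG=e^{t-s}$. Put $T=1-e^{-t}$. Arguing as in \S\ref{ss:Y}, there is a function $Y(T,r)$ on $(0,1)\times\R$ with
\begin{align*}
Y_T=q,\qquad Y_r=e^{-s},\qquad(1-T)Y_{TT}+Y_{rr}/Y_r=0.
\end{align*}
The comparison principle holds for this equation among functions with $Y_r>0$. By Proposition \ref{p:regularity}, $q$ is bounded where $r$ is bounded. So $Y$ extends continuously to $[0,1]\times\R$, and after translating $r$ and $Y$ we have $Y(0,r)=0$ and $Y(1,r)=r$. Moreover $0<Y_r<1$. For each $T$, $q$ increases to $\infty$ as $r\to\infty$, and so $Y\to\infty$ when $T>0$.

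Fix $r_1$, and let $w(r)=r_1+\delta^{-1}(1-e^{-\delta(r-r_1)})\leq r$. The function
\begin{align*}
\underline Y=Tw+\eps(w-\sup w)+\delta(1-T)\log(1-T)
\end{align*}
is a solution which lies below $Y$ on $T=0$ and $T=1$. As $r\to-\infty$ it decreases exponentially, while $Y\geq-C-|r|$. As $r\to\infty$ we have $\underline Y\leq CT$, so $\limsup\sup_T(\underline Y-Y)\leq0$. Hence $\underline Y\leq Y$. Letting $\eps\to0$ and then $\delta\to0$ gives $Y(T,r_1)\geq Tr_1$. The same argument applies to $-Y(T,-r)$, so $Y=Tr$. That is, $e^{-s}+e^{-t}=1$ and $q=r$.
\end{proof}

\subsection{The classification}

Let $M^4$ be a complete, simply connected, rank $2$ GKRS with $\gl=1$. Choose a basis of $\V$ with $b=c=(1,0)$. When $\gs\not\equiv0$ we scale the second vector so that $A(x_1,x_2)=(-x_2,x_1)$. Write
\begin{align*}
\nu_i=(1,\tau_i),\qquad\nu_j'=(1,\tau_j'),\qquad E_{ij}=1+\tau_i\tau_j'.
\end{align*}

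\begin{lemma}\label{l:signs}
Both polygons have edges, and $E_{ij}>0$ for all $i,j$. Some $\tau_i$ is positive if and only if some $\tau_j'$ is negative, and some $\tau_i$ is negative if and only if some $\tau_j'$ is positive.
\end{lemma}
\begin{proof}
If $P'$ were the whole plane, then $u$ would define a complete toric KRS over $P$, by Lemma \ref{l:curves}(2) and the completeness of $M$. Such a soliton has $R+|\N f|^2=-\gl$ (\cite{ABSU} Lemma 3.11) and $R\geq0$ \cite{Chen}, a contradiction. By duality $P$ is not the whole plane either.

By Theorem \ref{t:structure}, $E_{ij}=0$ can only happen when $\gs\equiv0$ and both polygons are half-planes. In that case the function $Y$ from the proof of Lemma \ref{l:corner} is defined on the whole quadrant and vanishes on both axes. It tends to infinity when either variable does and the other stays positive, since the corresponding strips have infinite mass. By Lemma \ref{l:comparison} it then dominates the bounded solution $C(1-e^{-t/2})(1-e^{-r/2})$ for every $C$, which is impossible.

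Now suppose that all $\tau_j'\geq0$ and some $\tau_i>0$. Then $P'$ contains half-strips $\{|y_1-C_1|\leq1,\ y_2\geq C_2\}$, which have infinite mass. Given $\eps>0$, monotonicity shows that for large $C_2$ the corresponding points of $P$ satisfy $x_2\leq C+\eps|x_1|$. They also satisfy $x_1+\tau_ix_2\geq-C$. For small $\eps$ these inequalities give $x_1\geq-C$ and $|x_2|\leq C(1+|x_1|)$, a region of finite mass. This is a contradiction. The other three implications follow by duality and reflection.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:positive}]
We first claim that one of the polygons is a half-plane. If $\gs\equiv0$ this is part of Theorem \ref{t:structure}. Suppose $\gs\not\equiv0$. If $P$ has a vertex, then $\Lambda$ has a basis of normals $\nu_i$, so $c$ takes integer values on $\Lambda$. As $A\nu_j'=(-\tau_j',1)\in\Lambda$, all $\tau_j'$ are integers. Dually, if $P'$ has a vertex then all $\tau_i$ are integers. A polygon with a vertex has a nonzero slope. So if both had vertices, Lemma \ref{l:signs} would give integers $\tau_i,\tau_j'$ of opposite signs, and then $E_{ij}\leq0$. This proves the claim.

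Replacing $I$ by $-I$ exchanges the two polygons. Exchanging $I$ and $J$ changes the sign of $A$, and hence of all slopes. When $\gs\equiv0$ the signs can be changed by our choice of basis. So we may assume that $P'$ is a half-plane with slope $\tau'\geq0$. If $\tau'=0$, then all $\tau_i$ vanish by Lemma \ref{l:signs}, and Lemma \ref{l:flat} applies.

Suppose $\tau'>0$. By Lemma \ref{l:signs} the $\tau_i$ lie in $(-1/\tau',0]$, and at least one is negative. By Lemma \ref{l:curves}(4) there are finitely many, say $\tau_0<\dots<\tau_N$. In the coordinates \eqref{f:coords}, namely $s=x_1$ and $r=x_1-x_2/\tau'$, the pair has the form \eqref{f:normalform} with $\psi\equiv-\infty$ and
\begin{align*}
p_i=1-1/E_i,\qquad E_i=1+\tau_i\tau'\in(0,1].
\end{align*}
Thus \eqref{f:slopes} holds, and by Proposition \ref{p:unique} the potential is determined by $P$, up to translations of $x$ and $y$ and an additive constant.

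If $P$ is a half-plane, then for any $\tau'\geq0$ we have obtained \eqref{f:cylinder}. In the coordinates $(\ell,r)$ the matrix $\bG$ is diagonal, depends only on $\ell$, and has constant $rr$-entry. The metric on the orbits is a function of $\bG$, by \eqref{f:Ametric} or by the proof of Theorem \ref{t:split}. So $g$ is the product of a line and a metric on a closed three-manifold. The latter is $S^3$, as the two isotropy circles generate $\Gamma$. This is case (1).

If $N\geq1$, then $\gs\not\equiv0$ and $k=\tau'$ is a positive integer. Consecutive normals form a basis of $\Lambda$, so $\tau_i=\tau_0+i\delta$, where $\delta$ is the covolume of $\Lambda$. The condition that $A\nu'=(-k,1)$ be a primitive element of $\Lambda$ says that
\begin{align*}
A\nu'=-k\nu_0+n(\nu_1-\nu_0)
\end{align*}
for an integer $n$ prime to $k$. Then $E_i=(n+ik)\delta$, and $0<E_i\leq1$ becomes $n\geq1$ and $\delta\leq(n+Nk)^{-1}$. This is case (2).

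Conversely, the same computation shows that any data as in (2) give an admissible pair of the form \eqref{f:normalform}. Propositions \ref{p:existence}, \ref{p:regularity} and \ref{p:complete} produce a complete, simply connected soliton. It is unique because $u$ and $A$ determine the structure on the dense set $\mathring M$, and $u$ is unique by Proposition \ref{p:unique}.
\end{proof}

\end{document}
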